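# Meissner Currents in a Mott Insulating Quantum Ladder at Arbitrarily Weak Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrescu and Le Hur predicted that a two-leg ladder with an odd number of bosons per rung can be a Mott insulator and still screen a magnetic field with counterflowing currents. We prove this for the Josephson-junction form of their model, at strong rung repulsion and for every rung tunneling $g>0$, however weak. The total charge is gapped at every flux. In a flux window of explicit, size-independent width, the energy per rung rises as $(t^2/V)\chi^2$, up to constants that do not depend on $g$. The screening current therefore survives the limit $g\to0$, which separates it from ordinary diamagnetism. The lower bound on this response holds for arbitrary offset charges, including random ones. Both results extend to bilayers and to half-filled ladders with any even number of legs.

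## I. Introduction

A Mott insulator on a two-leg ladder fixes the total charge of each rung but leaves its distribution between the legs free. Petrescu and Le Hur [1,2] argued that this remaining degree of freedom can show the Meissner effect known from superfluid ladders [3]. They called the resulting state *Rung Mott – Meissner*. Bosonization and a strong-coupling expansion gave them a charge gap and a chiral current of order $-(t^2/V)\chi$. Here $t$ is the leg tunneling, $V$ the rung repulsion and $\chi$ the flux per plaquette.

The rung tunneling $g$ does not appear in this current, and that is what makes it a Meissner current. At $g=0$ the flux can be gauged away, so any response that is perturbative in $g$ vanishes as $g\to0$.

Insulating ladder phases have since been studied by field theory [4] and numerically [5,6]. Ultracold atom experiments have observed chiral currents at weak [7] and strong [8] interaction, and have probed the rung Mott insulator [9].

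Rigorous results cover less. Perturbation theory around a gapped product state [10] requires $g$ to dominate the exchange between rungs. Grover [11] recently proved a Mott gap for the Hubbard model without assuming a neutral gap, but that argument does not control the neutral sector. Lee–Yang methods [12] give a gap for the effective spin chain, but only at zero flux. To our knowledge, a $g$-independent Meissner current in an insulator has not been proved. The obstacles are that the neutral sector becomes gapless as $g\to0$, and that flux and odd filling together give a sign problem in both the charge and the phase representations.

In this work we prove the coexistence for all $g>0$. A correlation inequality removes the sign problem. The ladder is then compared with a classical Villain model, and the slow decay of Villain correlations is converted into a flux stiffness that is uniform in $g$.

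Section II states the two theorems and proves them. Section III discusses the current and the critical flux, and Sec. IV the circuit realization. Section V treats bilayers and $N$-leg ladders, and Sec. VI concludes. Three Appendices contain the technical steps.

## II. Mott and Meissner phases of the Josephson ladder

We take the circuit Hamiltonian of Ref. [1], Sec. V B, and keep the full cosine for the junctions along the legs:

$$
H=\sum_{x=1}^{L}\Big[\frac U2\sum_{\alpha}\delta n_{\alpha x}^2+V\,\delta n_{1x}\delta n_{2x}-g\cos(\theta_{1x}-\theta_{2x}-\chi x)\Big]-t\sum_{\alpha}\sum_{x=1}^{L-1}\cos(\theta_{\alpha x}-\theta_{\alpha,x+1}).\tag{1}
$$

The phase $\theta_{\alpha x}$ on leg $\alpha=1,2$ is conjugate to the integer charge $n_{\alpha x}$, and $\delta n_{\alpha x}=n_{\alpha x}-s_{\alpha x}$. The real numbers $s_{\alpha x}$ are offset charges. The odd filling of Ref. [1] is $s_{\alpha x}=1/2$. We assume $t,g>0$ and $0<V<U$, and define

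$$
W=U-V,\qquad J=t^2/V,\qquad \nu_x=\delta n_{1x}+\delta n_{2x},\qquad Q=\sum_x\nu_x .
$$

The charging energy of a rung is then $\frac V2\nu_x^2+\frac W2\sum_\alpha\delta n_{\alpha x}^2$. Let $E(\chi)$ be the ground-state energy and $E_Q(\chi)$ the lowest energy at fixed $Q$. The letters $c,C$ denote positive numerical constants.

**Theorem 1 (*Meissner*).** There is a constant $c_0>0$, and for each $p>1$ a constant $c_p>0$, with the following property. Let $t\le V$ and $W\le c_0J$. For any $g>0$ put $\chi_0=c_p\min\{1,g/J\}^p$. Then, for arbitrary offsets,

$$
E(\chi)-E(0)\ \ge\ c_p\,J\chi^2L\qquad\text{whenever }|\chi|\le\chi_0\text{ and }L\ge1/\chi_0 .\tag{2}
$$

**Theorem 2 (*Rung Mott*).** Let $s_{1x}+s_{2x}$ be an integer on every rung, and let $V>432\,t$. Then, for all $g$, $\chi$ and $L$,

$$
E_Q(\chi)-E_0(\chi)\ \ge\ \Big(\frac V2-216\,t\Big)|Q|,\tag{3}
$$

$$
E(\chi)-E(0)\ \le\ L\min\{4J\chi^2,\ g\}.\tag{4}
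$$

The two sets of hypotheses overlap in an open region of $(t,U,V)$ that does not depend on $g$. There, at odd filling, the ladder is an insulator whose flux energy is bounded above and below by multiples of $J\chi^2L$.

Subsection A sets up the current representation. Subsections B and C prove Theorems 1 and 2.

### A. Current representation and offset charges

Divide imaginary time into steps $\varepsilon$, and use

$$
\sum_{k\in\mathbb Z}(\varepsilon t/2)^{k^2}e^{ik\theta}=1+\varepsilon t\cos\theta+O(\varepsilon^4)
$$

for each leg junction, and likewise for each rung. Since $W>0$, the Trotter approximation to $\mathrm{Tr}\,e^{-\beta H}$ converges as $\varepsilon\to0$. Integrating over the phases turns it into

$$
\Theta(s,A)=\sum_{j\in\mathcal L}e^{-q(j-s)}\,e^{iA\cdot j}.\tag{5}
$$

Here $\mathcal L$ is the lattice of conserved integer currents $j=(n,k,r)$, made of charges $n$, leg hops $k$ and rung hops $r$. The offsets $s$ shift only the charges. The phase is $A\cdot j=\chi\sum x\,r$, and

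$$
q(j)=\varepsilon\sum\Big[\frac V2(n_1+n_2)^2+\frac W2(n_1^2+n_2^2)\Big]+\ln\frac{2}{\varepsilon t}\sum k^2+\ln\frac2{\varepsilon g}\sum r^2 .\tag{6}
$$

The next lemma applies to any lattice and any positive definite form. Write $F(A)=\Theta(0,A)/\Theta(0,0)$.

**Lemma 1.**

(a) $|\Theta(s,A)|/\Theta(s,0)\le F(A)$ for every shift $s$.

(b) $F(A)$ does not decrease when $q$ is increased as a quadratic form, or when linear constraints are imposed on $j$.

(c) Let $n(j)$ be an integer linear function and $w_m=\sum_{n(j)=m}e^{-q(j)}$. Then $w_mw_k\le w_0\sqrt{w_{m+k}w_{m-k}}$.

(d) $F(A)>0$ and $\Theta(s,0)\le\Theta(0,0)$.

Parts (b) and (c) are inequalities of Regev and Stephens-Davidowitz [13]. Part (a) follows from the same duplication of variables, which goes back to Ginibre [14]. Appendix A gives the short proofs.

By (a), a flux costs at least as much energy at any offsets as it does at zero offset. It therefore suffices to prove Theorem 1 for $s=0$. By (b), we may then weaken the model in steps, as Aizenman, Harel, Peled and Shapiro [15] did for height functions.

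### B. *Meissner* phase

The end point of this weakening is a classical model on the block $B_\ell=\{1,\dots,\ell\}\times[0,\ell)$. We write its points as $u=(x,\tau)$, and $\int du$ means a sum over $x$ and an integral over $\tau$. Fix $K=3$. The model has three ingredients.

- Each $\varphi_x(\tau)$ is a Brownian motion on the circle, with variance $1/K$ per unit time and free ends.
- At each integer time, neighboring lines are coupled by the Villain factor $\sum_n e^{-n^2/2K}e^{in(\varphi_x-\varphi_{x+1})}$.
- There is a field factor $\exp\big[h\int\cos(\varphi_u-\chi x)\,du\big]$.

Let $F_\ell(\chi)$ be its partition function divided by the value at $\chi=0$. Its stiffness is $\rho_\ell(h)=-F_\ell''(0)/\ell^2$.

**Proposition 1.** Under the hypotheses of Theorem 1 there is a time $T$, with $c/J\le T\le C/J$, such that for $h=gT$ and every $\ell\le L$,

$$
E(\chi)-E(0)\ \ge\ -\frac{\lfloor L/\ell\rfloor}{\ell\,T}\,\ln F_\ell(\chi).\tag{7}
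$$

**Proposition 2.** For each $p>1$ there are $\delta>0$ and $C_p$ such that, for every $h>0$, some $\ell\le C_p\min\{1,h\}^{-p}$ satisfies $\rho_\ell(h)>\delta$.

They are proved in Appendices B and C. The essential point is that $\delta$ does not depend on $h$.

*Proof of Theorem 1.* By current conservation, $F_\ell(\chi)=\mathbb E\cos(\chi I_x)$. Here $I_x$ is the sum of the currents on all Villain links of the block, and $\mathbb E$ refers to the positive current weights at $\chi=0$. In particular $\mathbb E I_x^2=\rho_\ell\ell^2$.

Completing the square and using Lemma 1(d) gives

$$
\mathbb E\,e^{zI_x}\le e^{K\ell^2z^2/2}\qquad(z\in\mathbb R).\tag{8}
$$

Setting $z=\pm1/\ell$ yields $\mathbb E I_x^4\le C\ell^4$. For the block of Proposition 2 we obtain

$$
-\ln F_\ell\ \ge\ 1-F_\ell\ \ge\ \tfrac12\delta\chi^2\ell^2-C\chi^4\ell^4\ \ge\ \tfrac14\delta\chi^2\ell^2
$$

as long as $|\chi|\ell\le c\sqrt\delta$. If $L\ge\ell$, Eq. (7) now gives $E(\chi)-E(0)\ge\delta\chi^2L/(8T)$. Since $T$ is of order $1/J$, this is Eq. (2) for small enough $c_p$. ∎

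### C. *Rung Mott*

The charge gap follows from an energy–entropy argument of the type used in Refs. [11,16], adapted here to unbounded charges.

*Single rung.* Now $\nu_x$ is an integer. Let $\epsilon_x(\nu)$ be the lowest energy of the isolated rung at charge $\nu$. Apply $e^{-i\nu\theta_\alpha}$ to the corresponding state. This makes the rung neutral and leaves its Josephson energy unchanged. The $W$ term changes by $\frac W2(\nu^2-2\nu\langle\delta n_\alpha\rangle)$, which averages to zero over $\alpha=1,2$. Hence

$$
\epsilon_x(\nu)\ge\epsilon_x(0)+V\nu^2/2 .\tag{9}
$$

Fix $\mu$ with $\Delta:=V/2-|\mu|\ge216\,t$. Let $\psi$ be a normalized ground state of $H-\mu Q$ with energy $\mathcal E$ and definite $Q$. We show that $Q=0$, which implies Eq. (3).

For a set $S$ of rungs, let $H_S$ be $H-\mu Q$ with all leg bonds touching $S$ deleted. On the subspace where every rung of $S$ is charged,

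$$
H_S\ \ge\ \mathcal E+\Delta|S| .\tag{10}
$$

Indeed, replacing the rungs of $S$ by their neutral ground states lowers the energy by at least $\Delta|S|$. The result is a trial state for $H-\mu Q$ in which the deleted bonds have zero expectation.

*Clusters.* Expand the right side of

$$
Q=\sum_x\langle\psi|e^{-\tau(H-\mu Q-\mathcal E)}\,\nu_x|\psi\rangle
$$

in the leg tunneling. Treat the two legs of a bond as one hop operator, of norm at most $2t$. The hops cut the time line of each rung into segments, which we label neutral or charged by inserting projectors. A *cluster* is a maximal set of charged segments connected through hops.

Fix the cluster $\mathcal C$ containing $(x,0)$, and sum over everything else. What remains is a product of projectors, the $n_{\mathcal C}$ hops of $\mathcal C$, and propagators generated by $H_S-\mathcal E$, where $S$ is the set of rungs in $\mathcal C$ at the given time. By Eq. (10) this product has norm at most $(2t)^{n_{\mathcal C}}e^{-\Delta|\mathcal C|}$, where $|\mathcal C|$ is the total length of the segments.

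A cluster that does not reach time $\tau$ has zero net charge at time $0$. Its contributions therefore cancel in the sum over $x$. The other clusters have $|\mathcal C|\ge\tau$, so

$$
|Q|\le e^{-\Delta\tau/2}\sum_x\|\nu_x\psi\|\sum_{\mathcal C\ni(x,0)}(2t)^{n_{\mathcal C}}e^{-\Delta|\mathcal C|/2}.\tag{11}
$$

To bound the last sum, explore the cluster as a tree. A segment leaving a known point has three possible fates.

- It is neutral, with weight at most $1$.
- It is charged and ends at a known hop or at a time boundary, with weight at most $1$.
- It is charged and ends at a new hop. The total weight is at most $2\cdot2t\cdot(2/\Delta)\le1/27$, and three further segments must be explored.

The sum is thus bounded by the iterates of $f\mapsto2+f^3/27$ starting from $0$. These never exceed $3$. Letting $\tau\to\infty$ in Eq. (11) gives $Q=0$.

*Proof of Eq. (4).* Let $\psi_0$ be a ground state at $\chi=0$ that is real in the charge basis. Let $H_t$ be the leg term, and $\bar p$ the mean probability that a rung is charged.

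A hop changes $\nu_x$, so $\langle-H_t\rangle\le4tL\sqrt{\bar p}$. Comparison with the product of neutral rung states gives $\frac V2L\bar p\le\langle-H_t\rangle$. Hence $\langle-H_t\rangle\le32JL$. Now use $\psi_0$ as a trial state in the gauge with phases $\pm\chi/2$ on the legs:

$$
E(\chi)-E(0)\le\big(1-\cos\tfrac\chi2\big)\langle-H_t\rangle\le4J\chi^2L .
$$

Finally, let $E^{(0)}$ be the ground-state energy at $g=0$. A ground state at $g=0$ with definite charge on each leg has zero rung energy, so $E(\chi)\le E^{(0)}$. Also $E(0)\ge E^{(0)}-gL$. ∎

## III. Observables

In this section the hypotheses of both theorems are assumed.

### A. Chiral current

The chiral current per rung is $j(\chi)=-L^{-1}\partial_\chi E$. By the Hellmann–Feynman theorem it is half the difference between the two mean leg currents. Equations (2) and (4) give

$$
c_pJ\chi\ \le\ -\frac1\chi\int_0^\chi j(\chi')\,d\chi'\ \le\ 4J\chi\qquad(0<\chi\le\chi_0).\tag{12}
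$$

Since $\chi_0$ does not depend on $L$, these bounds survive the thermodynamic limit at fixed flux.

At $\chi=0$ the ground state is unique by the Perron–Frobenius theorem, so $j$ is differentiable there, and

$$
2c_p\,\frac{t^2}{V}\ \le\ -j'(0)\ \le\ 8\,\frac{t^2}{V}\qquad(L\ge1/\chi_0).\tag{13}
$$

This is the strong-coupling law of Refs. [1,2], up to constants, for every $g>0$.

### B. Critical flux

Tunneling sets the range of the screening rather than its strength. The quadratic law (2) holds up to a flux of order $(g/J)^p$, for any $p>1$. By Eq. (4) it must fail beyond a flux of order $(g/J)^{1/2}$. Bosonization places the vortex transition close to the latter scale when the relative Luttinger parameter is large [1,3]. Our bounds do not determine the exponent.

## IV. Experimental realization

Let each island have capacitance $C_0$ to ground, and let $C_{12}$ be the capacitance across a rung. Then

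$$
U+V=\frac{4e^2}{C_0},\qquad W=\frac{4e^2}{C_0+2C_{12}} .
$$

The theorems describe small leg junctions with $C_{12}\gg C_0$. This is the regime of capacitively coupled arrays in which particle–hole pairs carry a counterflow [17], the circuit analogue of the counterflow superfluid of Ref. [18].

Reference [1] identifies offset charge as the main experimental difficulty. Theorem 1 shows that no offset pattern can push the response below the bound (2).

The insulator needs only approximate tuning of the sums $s_{1x}+s_{2x}$. Suppose these miss integers by $d_x$, and measure the rung charge from those integers. Equation (9) then acquires the term $-(V+W/2)d_x\nu$, which acts as a local chemical potential. The same proof gives Eq. (3) with the gap reduced by at most $U\max_x|d_x|$.

## V. Two-dimensional generalizations

### A. Coupled planes

Place the rungs on an $L\times L$ square lattice, with an in-plane field giving the rung phase $\chi x_1$. After applying Lemma 1(a), constrain all currents along $x_2$ to vanish. This leaves $L$ independent ladders, so Eq. (2) holds with $L^2$ in place of $L$.

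In Sec. II C each rung now has four bonds, and Eq. (3) holds with $432\,t$ in place of $216\,t$. The bilayer is therefore a two-dimensional Mott insulator with a Meissner response that persists as $g\to0$.

### B. $N$-leg ladders

Take an even number $N$ of legs, with Josephson coupling $g$ between adjacent legs and rung charging energy

$$
\frac V2\Big(\sum_\alpha\delta n_\alpha\Big)^2+\frac W2\sum_\alpha\delta n_\alpha^2 .
$$

Half filling of each leg, $s_\alpha=1/2$, gives an integer charge per rung. Equation (9) holds with $V-W$ in place of $V$, and a hop has norm at most $Nt$. The charge gap is thus at least $(V-W)/2-108Nt$.

For the flux response, group the legs into adjacent pairs with charges $\nu_i$, and forbid rung hops between pairs. The inequality $(\sum_i\nu_i)^2\le\frac N2\sum_i\nu_i^2$ and Lemma 1(b) decouple the pairs into $N/2$ ladders with repulsion $NV/2$. Hence Eq. (2) holds as written if $W\le2c_0J/N$.

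For chains coupled only to their neighbors, Ref. [1] found no half-filled Mott state when $N>2$. Repulsion across the whole rung restores it for every even $N$.

## VI. Conclusions

We have proved that a charge gap and a Meissner current coexist in the Josephson ladder at arbitrarily weak rung tunneling. The current has the predicted size $(t^2/V)\chi$, and the result extends to disordered offsets, bilayers and wider ladders.

The theorems have definite limits. They concern the junction Hamiltonian (1), not the Bose–Hubbard ladder at small occupation. They require $U-V\lesssim t^2/V$, and the constants are far from optimal. We have not proved a gap for neutral excitations, and we make no claim about the Laughlin state of Ref. [1].

## Appendix A: Inequalities for Gaussian sums

For two copies $j,j'\in\mathcal L$, set $y=j+j'$ and $y'=j-j'$. These range independently over a common class $\mathsf c\in\mathcal L/2\mathcal L$, and $q(j)+q(j')=\frac12[q(y)+q(y')]$. Each class is invariant under $y\to-y$.

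(a) Put $b_{\mathsf c}=\sum_{y\in\mathsf c}e^{-q(y-s)/2+iA\cdot y/2}$. Then

$$
\Theta(s,A)\,\Theta(0,0)=\sum_{\mathsf c}b_{\mathsf c}^2,\qquad \Theta(s,0)\,\Theta(0,A)=\sum_{\mathsf c}|b_{\mathsf c}|^2 ,
$$

and the triangle inequality gives the claim.

(b) Add $\lambda(a\cdot j)^2$ to $q$. Since $(a\cdot j')^2-(a\cdot j)^2=-(a\cdot y)(a\cdot y')$,

$$
\Theta(0,0)^2\,\frac{dF}{d\lambda}=-\sum_{\mathsf c}\Big(\sum_{y\in\mathsf c}(a\cdot y)\,e^{-q(y)/2+iA\cdot y/2}\Big)^2 .
$$

The inner sum is purely imaginary, so $dF/d\lambda\ge0$. Any increase of $q$ is a sum of such terms, and $\lambda\to\infty$ imposes a linear constraint.

(c) Put $b_{\mathsf c}(P)=\sum_{y\in\mathsf c,\ n(y)=P}e^{-q(y)/2}$. Then $w_mw_k=\sum_{\mathsf c}b_{\mathsf c}(m+k)\,b_{\mathsf c}(m-k)$ and $w_Pw_0=\sum_{\mathsf c}b_{\mathsf c}(P)^2$. Apply the Cauchy–Schwarz inequality.

(d) Both statements follow from Poisson summation. ∎

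## Appendix B: Effective classical model

We prove Proposition 1. By Lemma 1(a) we may set $s=0$. Every step below can only increase $F$. We take $\varepsilon$ small and commensurate with the times introduced, and $c_0\le1/10$.

### 1. Isolating the exchange processes

Divide time into *slots* of duration $1/V$, and group these into *windows* of $M$ slots. The window length is $T=M/V$. Impose two linear constraints:

- $\nu_x=0$ at the end of every slot.
- On each bond and in each slot, the net hops on the two legs cancel.

For a bond $b$, let $a_{\alpha b}(\tau)$ be the net number of hops on leg $\alpha$ that are still to come in the current slot. Let $Y_b(\tau)$ be the net number of leg-1 hops in the later slots of the current window. Let $\tilde n_x(\tau)$ be the charge that site $(1,x)$ would have if all leg-1 hops of the window took place at its start.

If $b,b'$ are the bonds at $x$, then with signs set by orientation,

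$$
\nu_x=\pm(a_{1b}+a_{2b})\mp(a_{1b'}+a_{2b'}),\qquad n_{1x}=\tilde n_x\pm(a_{1b}+Y_b)\mp(a_{1b'}+Y_{b'}).
$$

Since $n_2^2\le2\nu^2+2n_1^2$, the charging energy is at most $\sum_x(V\nu_x^2+2Wn_{1x}^2)$. By the Cauchy–Schwarz inequality and $W\le V/10$, this is at most

$$
10W\sum_x\tilde n_x^2+10V\sum_{\alpha,b}a_{\alpha b}^2+20W\sum_bY_b^2 .\tag{B1}
$$

Replace the charging energy by (B1). The hops on one bond in one window now form an independent *composite link*. It connects two of the lines $\tilde n_x$ at the start of the window, and it affects them only through its net transfer.

### 2. Weight of a composite link

Let $u_z$ be the weight of a net transfer $z$ on one leg in one slot. Up to errors that vanish with $\varepsilon$,

$$
u_0\ge1,\qquad u_1\ge e^{-10}\,t/2V,\qquad u_z\le I_{|z|}(t/V),
$$

where $I_z$ is the modified Bessel function. The counterflow in one slot has law proportional to $u_z^2$. For $t\le V$, its variance $\sigma^2$ lies between $c(t/V)^2$ and $C(t/V)^2$, and its fourth moment is at most $C\sigma^2$.

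Let $S_i$ be the random walk with this step law. The link has weight

$$
w_n\ \propto\ \mathbb E\Big[\mathbf 1_{S_M=n}\,\exp\Big(-\frac{20W}{V}\sum_{i<M}S_i^2\Big)\Big],\qquad w_0=1 .
$$

The sequence $w$ is positive and even. It is also log-concave, because it is built from Gaussian sequences by products and convolutions.

Choose $M=\lceil D/\sigma^2\rceil$ with a large constant $D$. Then $T$ is of order $D/J$, and $\mathbb E S_M^4\le CD^2$. Using $e^{-x}\ge1-x$, the variance of the normalized weight is at least $D-CWT D^2$. This exceeds $D/2$ once $c_0$ is small, depending on $D$.

On the other hand, log-concavity gives $w_n\le w_1^{|n|}$, so the variance is at most $4/(1-w_1)^3$. We can therefore make $w_1$ as close to $1$ as we wish by fixing $D$ large and then $c_0$ small.

### 3. Replacing a composite link by a Villain link

**Lemma 2.** Let $v_n=e^{-n^2/2K}$. If $w_1$ is close enough to $1$, replacing $w$ by $v$ on one link does not decrease $F$.

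*Proof.* With all other links written in their internal variables, the rest of the system is a Gaussian sum with some form $q$. Let $n(j)$ be the current through the chosen link, and $Z_w(A)$, $Z_v(A)$ the two partition functions. Duplicating as in Appendix A gives

$$
Z_v(A)Z_w(0)-Z_w(A)Z_v(0)=-\sum_{\mathsf c}\sum_{P,P'}\mathcal K_{PP'}\,b_{\mathsf c}(P)\,b_{\mathsf c}(P').\tag{B2}
$$

Here $P$ and $P'$ have equal parity, and

$$
b_{\mathsf c}(P)=\sum_{y\in\mathsf c,\ n(y)=P}e^{-q(y)/2+iA\cdot y/2},\qquad \mathcal K_{PP'}=w_mv_k-w_kv_m,
$$

with $m=(P+P')/2$ and $k=(P-P')/2$.

The matrix $\mathcal K$ is odd in each index, and $b_{\mathsf c}(-P)=\overline{b_{\mathsf c}(P)}$. So (B2) equals

$$
4\sum_{\mathsf c}\sum_{P,P'\ge1}\mathcal K_{PP'}\,\mathrm{Im}\,b_{\mathsf c}(P)\,\mathrm{Im}\,b_{\mathsf c}(P').
$$

It suffices to show that $\mathcal K$ is positive semidefinite on $P,P'\ge1$, for each parity.

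Lemma 1(c), applied to the internal variables of the link, gives $w_mw_k\le\sqrt{w_Pw_{P'}}$. By induction it also gives $w_k\ge w_1^{k^2}$. Log-concavity gives $\sqrt{w_Pw_{P'}}\le w_m\le w_k$. Therefore

$$
1\le\frac{w_m}{\sqrt{w_Pw_{P'}}}\le w_1^{-k^2},\qquad 1\le\frac{w_k}{\sqrt{w_Pw_{P'}}}\le w_1^{-m^2}.
$$

Thus $\mathcal K_{PP'}/\sqrt{w_Pw_{P'}}$ differs from $v_k-v_m$ by a symmetric matrix whose absolute row sums are at most

$$
3\sum_{k\ge1}v_k\big(w_1^{-k^2}-1\big).
$$

This tends to zero as $w_1\to1$. The matrix $v_k-v_m$ is convolution with $v$ restricted to odd sequences. It is bounded below by $\min_\theta\sum_nv_ne^{in\theta}$, which is positive by Poisson summation. ∎

### 4. Cutting into blocks

Apply Lemma 2 to each link in turn. For small $c_0$ we have $10W\le1/(2KT)$, so we may raise the coefficient of $\tilde n_x^2$ to $1/(2KT)$.

Finally, cut space-time into blocks of $\ell$ rungs and $\ell$ windows by setting the currents between blocks to zero. As $\varepsilon\to0$, each block becomes the model of Sec. II B, with time measured in units of $T$ and $h=gT$. Hence

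$$
\frac{\mathrm{Tr}\,e^{-\beta H(\chi)}}{\mathrm{Tr}\,e^{-\beta H(0)}}\le F_\ell(\chi)^{\lfloor L/\ell\rfloor\,\beta/\ell T}.
$$

Letting $\beta\to\infty$ along multiples of $\ell T$ gives Eq. (7). ∎

## Appendix C: Stiffness in a weak field

We prove Proposition 2. In the block $B_\ell$ at $\chi=0$, define

$$
m(u)=\langle\cos\varphi_u\rangle,\qquad G^\parallel(u,v)=\langle\cos\varphi_u\cos\varphi_v\rangle-m(u)m(v),\qquad G^\perp(u,v)=\langle\sin\varphi_u\sin\varphi_v\rangle .
$$

Let $G(u,v)=\langle\cos(\varphi_u-\varphi_v)\rangle$ at $h=0$. Put $\bar m_\ell=\ell^{-2}\int m\,du$ and $\kappa_\ell=\bar m_\ell/h$.

### 1. Known inputs

The model is a limit of ferromagnetic XY models (Ref. [15], Appendix A). It therefore obeys the following standard inequalities.

**(F1)** The functions $m(u)$ and $\langle\cos(\varphi_u-\varphi_v)\rangle$ are nonnegative and increase with $h$ and with the block. Also $G^\parallel\ge0$ [14].

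**(F2)** The function $G^\perp$ is nonnegative and decreases with $h$ [19]. Hence $G^\perp\le G/2$.

**(F3)** By the Lee–Yang theorem [20], $\kappa_\ell$ decreases with $h$. Equivalently, $\ell^{-2}\iint G^\parallel\le\kappa_\ell$.

At $h=0$, the phases at integer times form the isotropic Villain model with coupling $K=3$. This lies in the phase of slow decay first established by Fröhlich and Spencer [21]. We use the following form, proved in Ref. [15], Sec. 1, for every $K\ge3/(2\ln2)$.

**(F4)** Consider the ball of graph radius $d$ around a vertex of $\mathbb Z^2$, with free boundary conditions. The correlations between its center and the vertices at distance $d$ sum to at least $1$.

### 2. Sum rules

Rotating the direction of the field gives the Ward identity $h\int G^\perp(u,v)\,dv=m(u)$. Hence $\ell^{-2}\iint G^\perp=\kappa_\ell$. Differentiating twice in $\chi$ and using this identity gives

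$$
\frac{h^2}{2\ell^2}\iint G^\perp(u,v)\,(x_u-x_v)^2=\rho_\ell(h).\tag{C1}
$$

The same calculation for a field that rotates in time, together with the temporal analogue of Eq. (8), gives

$$
\frac{h^2}{2\ell^2}\iint G^\perp(u,v)\,(\tau_u-\tau_v)^2\le K .\tag{C2}
$$

By Lemma 1(b), $\rho_\ell(h)\le\rho_{\ell_0}(h_0)$ whenever $h\le h_0$ and $\ell$ divides $\ell_0$.

Choose an integer $\lambda\ge9$ with $\ln(3\lambda)/\ln(\lambda/3)\le p$. Define $\delta$ by $1280\lambda^2\sqrt{K\delta}=1$, and put $\Lambda=\sqrt{K/\delta}\ge1$. For an integer $r\ge1$, let

$$
\mathcal R(r)=\{(u,v):\ |x_u-x_v|\le r,\ |\tau_u-\tau_v|\le\Lambda r\},\qquad \Sigma_\ell(r)=\ell^{-2}\iint_{\mathcal R(r)}G .
$$

Clearly $\Sigma_\ell(1)\le6\Lambda$. We also have

$$
\Sigma_\ell(r)\ge r/6\qquad(\ell\ge4r).\tag{C3}
$$

To see this, pin $\varphi_v=0$ and use $G^\parallel,G^\perp\ge0$. This gives $G(u,w)\ge G(u,v)G(v,w)$. Moving both points back to integer times therefore changes $G$ by at worst a factor $e^{-1/K}$. At least $\ell^2/4$ vertices have their ball of radius $r-1$ inside the block. Summing (F4) over $d=0,\dots,r-1$ gives $\Sigma_\ell(r)\ge e^{-1/3}r/4$, which proves (C3).

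### 3. Small stiffness forces slow growth

Suppose that $\rho_{\ell_0}(h_0)\le\delta$. Let $\ell$ divide $\ell_0$ and be a multiple of $3$. We claim that, for every $r\ge1$,

$$
\Sigma_{\ell/3}(\lambda r)\le3\max\{\Sigma_\ell(r),\ 1/h_0\}.\tag{C4}
$$

*Choice of field.* The function $h\bar m_\ell(h)=h^2\kappa_\ell$ increases continuously from zero. Choose $h\le h_0$ with $h^2\kappa_\ell r^2=16\delta$ if this is possible, and $h=h_0$ otherwise.

In the first case, apply Chebyshev's inequality to (C1) and (C2). Each of the regions $|x_u-x_v|>r$ and $|\tau_u-\tau_v|>\Lambda r$ carries at most one eighth of the mass of $G^\perp$. With (F2) this gives $\frac34\kappa_\ell\le\frac12\Sigma_\ell(r)$. In the second case, $\kappa_\ell\le1/h_0$. In both cases,

$$
\kappa_\ell\le\max\{\Sigma_\ell(r),1/h_0\},\qquad \bar m_\ell^2\le16\delta\,\kappa_\ell/r^2 .\tag{C5}
$$

*The smaller block.* In the block of size $\ell'=\ell/3$, (F1) gives

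$$
G(u,v)\le m(u)m(v)+G^\parallel(u,v)+G^\perp(u,v).
$$

By (F3) and the Ward identity, the last two terms contribute at most $2\kappa_{\ell'}\le2\kappa_\ell$ to $\Sigma_{\ell'}(\lambda r)$.

For the first term, let $\bar m_\ell(\sigma)$ be the average of $m$ over the points of $B_\ell$ whose time has fractional part $\sigma$. Then $\int_0^1\bar m_\ell(\sigma)\,d\sigma=\bar m_\ell$. There are at least $(2\ell')^2$ integer translates of $B_{\ell'}$ inside $B_\ell$. By (F1), the magnetization of the small block at fractional time $\sigma$ is thus everywhere at most $\frac94\bar m_\ell(\sigma)$.

Each unit cell is paired in $\mathcal R(\lambda r)$ with at most $15\Lambda\lambda^2r^2$ cells. The first term therefore contributes at most

$$
80\Lambda\lambda^2r^2\,\bar m_\ell^2\ \le\ 1280\lambda^2\Lambda\delta\,\kappa_\ell\ =\ \kappa_\ell .
$$

Hence $\Sigma_{\ell'}(\lambda r)\le3\kappa_\ell$, and (C4) follows from (C5).

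### 4. Conclusion

Given $h_0$, let $n$ be the least integer with $(\lambda/3)^n>6\max\{6\Lambda,1/h_0\}$, and set $\ell_0=4(3\lambda)^n$. By the choice of $\lambda$, $\ell_0\le C_p\min\{1,h_0\}^{-p}$.

If $\rho_{\ell_0}(h_0)\le\delta$, iterate (C4) $n$ times starting from $r=1$, and then use (C3):

$$
\lambda^n/6\ \le\ \Sigma_{4\lambda^n}(\lambda^n)\ \le\ 3^n\max\{6\Lambda,1/h_0\}.
$$

This contradicts the choice of $n$. Therefore $\rho_{\ell_0}(h_0)>\delta$. ∎
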